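\documentclass[11pt]{amsart}

\title{The Optimal Power Saving for Monic Minkowski Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\OK{\mathcal{O}_K}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\begin{abstract}
For $f\in\Z[x]$ of degree $k\geq2$, let $\gamma(f)$ be the supremum of those $c$ for which arbitrarily large finite sets $A\subset\R$ satisfy $|f(A)|\leq|A|^{k-c}$, with $f(A)$ formed from sumsets and product sets. Lavine showed that $\gamma(f)>0$ when $f$ is monic. We determine the order of this saving in each degree: every monic $f$ of height $H$ has
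\[
\gamma(f)\asymp_k\frac1{\log\log H}.
\]
The upper bound rests on a sharp divisor bound for arbitrary finite sets $A\subset\C$. A nonzero number is a product of $k$ elements of $A$ in at most $|mA|^{O_k(1/\log\log m)}$ ways, where $mA$ is the $m$-fold sumset.
\end{abstract}

\maketitle

\section{Introduction}
For a finite set $A\subset\C$, write
\[
mA=\{a_1+\dots+a_m:a_i\in A\}\quad\text{and}\quad A^j=\{a_1\cdots a_j:a_i\in A\},
\]
with $0A=\{0\}$, $(-m)A=-(mA)$ and $A^0=\{1\}$. The dilate of $A$ by $\lambda$ is denoted $\lambda\cdot A$. A polynomial $f(x)=\sum_{j=0}^ka_jx^j\in\Z[x]$ of degree $k$ gives the \textit{Minkowski polynomial} $f(A)=\sum_ja_jA^j$. We study the \textit{saving}
\[
\gamma(f)=k-\liminf_{A\subset\R,\ |A|\to\infty}\frac{\log|f(A)|}{\log|A|}
\]
in terms of the \textit{height} $H=\max\{16,|a_1|,\dots,|a_k|\}$. The number $16$ is included so that $\log\log H>1$.

The first case to be considered was $AA+A$. Balog \cite{Balog} conjectured that it has at least $|A|^2$ elements. Roche-Newton, Ruzsa, Shen, and Shkredov \cite{RRSS} found sets where it has $o(|A|^2)$ elements, which left open whether $\gamma(x^2+x)=0$. After Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ} refuted the sum-product conjecture over $\R$, their construction was adapted in two papers. Roche-Newton, Schildkraut, and Warren \cite{RSW} proved that $\gamma(x^2+mx)>0$ for every positive integer $m$, and Lavine \cite{Lavine} proved that $\gamma(f)>0$ for every monic $f$ of degree at least $2$.

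In both papers the saving decays as the coefficients grow. For fixed $k$, the parameters in \cite{Lavine} give a saving of order $H^{-1/(k-1)}$, and a different choice of parameters in the same construction gives $\log\log H/\log H$. We show that the true order is $1/\log\log H$, for every monic polynomial.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following holds for every $f\in\Z[x]$ of degree $k\geq2$ and height $H$.
\begin{enumerate}
\item[(i)] Suppose that $f$ is monic, and let $\ell$ be the degree of $f-x^k$, with $\ell=0$ if $f=x^k$. Then there are arbitrarily large finite sets $A\subset\R$ with
\[
|f(A)|\leq|A|^{k-c(k-\ell)/\log(2+k^{-1}\log H)}.
\]
\item[(ii)] Whether or not $f$ is monic, every finite nonempty $A\subset\C$ satisfies
\[
|f(A)|\geq2^{-k}|A|^{k-Ck^{10}/\log\log H}.
\]
\end{enumerate}
In particular, every monic $f$ satisfies
\[
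\frac{c}{2\log\log H}\leq\gamma(f)\leq\frac{Ck^{10}}{\log\log H}.
\]
\end{theorem}

Thus the best exponent for $AA+mA$ is $2-\Theta(1/\log\log m)$, and in no degree is there a saving independent of $f$. Part (ii) is deduced from the following divisor bound, whose proof occupies most of the paper.

\begin{theorem}\label{divisor}
There is an absolute constant $C>0$ such that, for all integers $k\geq2$ and $m\geq3$, every finite $A\subset\C$, and every $z\in\C^\times$,
\[
\#\{(x_1,\dots,x_k)\in A\times\dots\times A:x_1\cdots x_k=z\}\leq|mA|^{Ck^9/\log\log m}.
\]
\end{theorem}

Applying Theorem \ref{main}(i) to $x^k+mx$ shows that the order $1/\log\log m$ cannot be improved. By Pl\"unnecke's inequality, Theorem \ref{divisor} also shows that for small $\delta>0$,
\[
|A+A|\leq|A|^{1+\delta}\quad\Longrightarrow\quad|A^k|\geq2^{-k}|A|^{k-O_k(1/\log\log(1/\delta))}.
\]
For real sets and $k=2$, stronger forms of this implication are due to Elekes and Ruzsa \cite{ER} and Solymosi \cite{Solymosi}. For general $k$, Chang \cite{Chang} proved a divisor bound in generalized arithmetic progressions, which applies when $|A+A|/|A|$ is bounded. We do not know of an earlier divisor bound of strength $|A|^\varepsilon$ for sets whose doubling is a small power of $|A|$.

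Some dependence on $k$ in Theorem \ref{main} is unavoidable, since $\gamma(x^k)=k-1$. Balog and Roche-Newton \cite{BRN} proved that $|4^{j-1}A^j|\gg_j|A|^j$ for positive real sets, so $\gamma(f)\leq k-\ell$ whenever $|a_\ell|\geq4^{\ell-1}$. For such $f$ with $H\leq4^k$, part (i) is therefore sharp up to an absolute constant. We do not determine the dependence on $k$ in general, nor the value of $\gamma(x^2+x)$. We also leave open whether the non-monic expression $AA+AA$ admits a power saving.

\section{Background}
The construction for Theorem \ref{main}(i) follows the plan of \cite{BSSZ,Lavine,RSW}, with the units replaced by ideals composed of small primes. Towers with many small split primes, as in \cite{HMR}, entered this subject through OpenAI's counterexample to the unit distance conjecture; see \cite{Alon,Sawin}. Their use for sums and products is suggested in \cite{BSSZ}, and ideal-smooth sets are used in \cite{ZZW1}. Dilating $A$ to make a lower-order term highly divisible goes back to \cite{RRSS}.

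Let $K$ be a totally real field of degree $d$ and discriminant $\Delta_K$. For a nonzero ideal $\fa\subset\OK$, put
\[
B_\fa(X)=\{x\in\fa:|\sigma(x)|\leq X(\Nm\fa)^{1/d}\text{ for every }\sigma:K\hookrightarrow\R\}.
\]
The case $\fa=\OK$ of the next estimate is Lemma 3.3 of \cite{BSSZ}, and the proof is the same.

\begin{lemma}\label{box}
For $X\geq1$ we have $X^d\Delta_K^{-1/2}\leq|B_\fa(X)|\leq(3X)^d$.
\end{lemma}
\begin{proof}
Embed $\fa$ in $\R^d$ and divide by $(\Nm\fa)^{1/d}$. The resulting lattice has covolume $\Delta_K^{1/2}$. It is $1$-separated in the supremum norm, because nonzero elements of $\fa$ have norm at least $\Nm\fa$ in absolute value. Packing gives the upper bound $(2X+1)^d$. By averaging, some cube of side $X$ contains at least $X^d\Delta_K^{-1/2}$ lattice points. Subtracting one of them from all of them gives the lower bound.
\end{proof}

We use the Golod--Shafarevich criterion with prescribed splitting (see \cite[Section 5]{TV}), specialized to real quadratic fields.

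\begin{theorem}[Golod, Shafarevich]\label{GS}
Let $S$ be a finite set of prime ideals of a real quadratic field $F$. Suppose that the quotient of the class group of $F$ by the classes of $S$ has $2$-rank at least $2+2\sqrt{|S|+3}$. Then $F$ has totally real unramified extensions of arbitrarily large degree in which every prime of $S$ splits completely.
\end{theorem}

\begin{lemma}\label{fields}
For every sufficiently large integer $t$ there is an integer $Q$ with $100^t\leq Q\leq t^{2t}$ and the following property. There are totally real fields $K$ of arbitrarily large degree $d$ such that $\log\Delta_K\leq t^{2/3}d$ and $Q\OK$ is a product of $td/2$ distinct prime ideals, each of norm at least $10^4$.
\end{lemma}
\begin{proof}
Let $D$ be the product of the first $s=\lceil3\sqrt t\,\rceil$ primes greater than $5$, so that $\log D=O(\sqrt t\log t)$. For large $t$ there are at least $2t$ primes $p\in[100,t^2]$ with $p\equiv\pm2\pmod5$ and $p\nmid D$. Since $5$ is a non-residue modulo such a prime, it is inert in one of $\Q(\sqrt D)$ and $\Q(\sqrt{5D})$. Hence one of these fields, say $F$, has $t$ inert primes in $[100,t^2]$. Let $Q$ be their product, and let $S$ be the set of primes of $F$ above them.

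The primes of $S$ are principal. By genus theory, the class group of $F$ has $2$-rank at least $s-2\geq2+2\sqrt{t+3}$, so Theorem \ref{GS} applies. Each extension $K$ that it provides has the same root discriminant as $F$, which is at most $\sqrt{20D}$. Each $p\mid Q$ splits in $K$ into $d/2$ primes of norm $p^2$.
\end{proof}

The proof of Theorem \ref{divisor} needs three standard facts. First, let $K$ be any number field. For each place $v$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\Q$, and put $\mu_v=[K_v:\Q_v]/[K:\Q]$. Then $\sum_{v\mid\infty}\mu_v=1$, and the \textit{product formula} states that
\[
\sum_v\mu_v\log|x|_v=0\qquad(x\in K^\times).
\]
Second, the sunflower lemma \cite{ErRa} states that a family of more than $k!\,p^k$ sets of size $k$ contains $p+1$ sets whose pairwise intersections all coincide. Third, write $\Ent$ for Shannon entropy. If $U$ and $U'$ are independent and identically distributed conditionally on $V$, then Jensen's inequality gives
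\begin{equation}\label{collision}
\Ent(U\mid V)\geq-\log\P(U=U').
\end{equation}

\section{Sketch of the Proof}
For the construction, we take the union of the boxes $B_\fa(X)$ over the $2^n$ divisors $\fa$ of $Q\OK$, where $n=td/2$. This union has roughly $2^nX^d$ elements. Its $k$-fold product set is covered by only $(k+1)^n$ boxes of roughly $X^{kd}$ elements each, which saves a factor exponential in $td$. After a dilation, the lower-order terms fit into every one of these boxes, provided that $\log X$ exceeds a constant multiple of $\log H+t\log t$. For fixed $k$, the saving in the exponent is thus about
\[
\frac{t}{\log H+t\log t},
\]
and we take $t$ of order $\log H$.

For the divisor bound, we show that a set $T$ on the hypersurface $x_1\cdots x_k=1$ has rapidly growing sumsets. Think of the divisors of a squarefree integer, and of a large prime factor $p$. Keeping only the multiples of $p$ costs a factor of $2$. On the other hand, sums of many divisors occupy many residue classes modulo $p$, say $q$ of them. Using $\log|T|/(10\log q)$ primes at once, we gain a fixed power of $|T|$ from the residue classes and keep a subset of size $|T|^{1-O(1/\log q)}$ in the zero class. This step can be repeated $\log q$ times.

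A general set $T$ can be moved into a number field, but we have no control over the field or its primes. We therefore replace reduction modulo $p$ by a random additive character built from all the places. The product formula and the equation $x_1\cdots x_k=1$ make this character nearly trivial on many points of $T$, yet far from trivial on many differences. This works unless the points of $T$ have small height, and in that case their base-$b$ combinations are all distinct for a suitable $b$. That case needs $\exp(q^{O(1)})$ summands, which explains the double logarithm.

Several of these ingredients have precedents. Specialization to a number field was used for divisor bounds by Chang \cite{Chang}. Passing repeatedly to fibres of valuations is central to \cite{BC,PZ}, and entropy is combined with valuations in \cite{ZZW2}. We recall the idea of weighing all places together through the product formula from the work on pinned distances in \cite{OpenAI}. No result of these papers is used below.

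\section{Proof of Theorem \ref{main}}
\begin{remark}
The constant term of $f$ only translates $f(A)$, so we assume that $a_0=0$. Part (ii) relies on Theorem \ref{divisor}, which is proved in the next section.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $t_0$ be a large absolute constant, and put $t=\max\{t_0,\lceil k^{-1}\log H\rceil\}$. Take $Q$ and $K$ from Lemma \ref{fields}, and set
\[
n=\frac{td}2,\qquad\lambda=Q^{\lceil k/(k-\ell)\rceil},\qquad X=2H^{1/(k-\ell)}\lambda^2,\qquad\mathcal A=\bigcup_{\fa\mid Q\OK}B_\fa(X).
\]
Let $A=\lambda^{-1}\cdot\mathcal A$, viewed in $\R$ through any embedding of $K$.

We first estimate $|A|$. Let $\fa,\fa'$ be divisors of $Q\OK$, and suppose that exactly $r$ primes divide one of them but not the other. Put $\theta=(\Nm\fa\Nm\fa')^{1/2}/\Nm(\fa\cap\fa')$, so that $Q^{-d}\leq\theta\leq100^{-r}$. We have
\[
B_\fa(X)\cap B_{\fa'}(X)\subset B_{\fa\cap\fa'}(X\theta^{1/d}).
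\]
Since $X\geq Q$, Lemma \ref{box} bounds the size of this intersection by $100^{-r}(3X)^d$. The sum of these bounds over all pairs $\fa,\fa'$ is $2^n(1.01)^n(3X)^d$. The Cauchy--Schwarz inequality and Lemma \ref{box} now give
\begin{equation}\label{size}
\frac{(1.98)^nX^d}{3^d\Delta_K}\leq\frac{(2^nX^d\Delta_K^{-1/2})^2}{2^n(1.01)^n(3X)^d}\leq|A|\leq2^n(3X)^d.
\end{equation}
In particular $|A|\to\infty$ as $d\to\infty$, because $X\geq100^t$.

Next, we have
\[
\lambda^k\cdot f(A)=\mathcal A^k+\sum_{j=1}^{\ell}a_j(\lambda^{k-j}\cdot\mathcal A^j).
\]
Every element of $\mathcal A^k$ lies in $B_\fb(X^k)$ for some $\fb\mid Q^k\OK$. For $j\leq\ell$ we have $Q^k\mid\lambda^{k-j}$, so every element of the $j$th summand is divisible by $Q^k$. The conjugates of such an element are at most
\[
H\lambda^{k-j}(QX)^j\leq H\lambda^{2(k-j)}X^j\leq2^{-(k-j)}X^k
\]
in absolute value. The sum of the lower-order terms therefore lies in $B_\fb(X^k)$ for \textit{every} $\fb\mid Q^k\OK$. Hence
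\[
\lambda^k\cdot f(A)\subset\bigcup_{\fb\mid Q^k\OK}B_\fb(2X^k)\quad\text{and}\quad|f(A)|\leq(k+1)^n(6X^k)^d.
\]
For $k\geq2$ we have $(k+1)^{1/k}/1.98\leq\sqrt3/1.98<e^{-1/8}$ and $6\cdot3^k\leq8^k$. So \eqref{size} yields
\[
\frac{|f(A)|}{|A|^k}\leq\exp\Bigl(kd\Bigl(-\frac t{16}+\log8+t^{2/3}\Bigr)\Bigr)\leq e^{-ktd/20}.
\]
Finally, $\log H\leq kt$ and $\log\lambda\leq4kt\log t/(k-\ell)$. The upper bound in \eqref{size} thus gives $\log|A|\leq10ktd\log t/(k-\ell)$, and we conclude that
\[
|f(A)|\leq|A|^{k-(k-\ell)/(200\log t)}.
\]
Since $\log t=O(\log(2+k^{-1}\log H))$, this proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We may assume that $|A|\geq2$ and $|f(A)|\leq|A|^k$. We may also assume that $H>16$, since otherwise the exponent is negative for large $C$. Then $H=|a_j|$ for some $j\geq1$. For a nonzero $a\in A$, the set $f(A)$ contains a translate of $\pm a^{j-1}\cdot(HA)$, so $|HA|\leq|A|^k$.

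By Theorem \ref{divisor} with $m=H$, each nonzero element of $A^k$ has at most $|A|^{Ck^{10}/\log\log H}$ representations. Hence
\[
|f(A)|\geq|A^k|\geq(|A|-1)^k|A|^{-Ck^{10}/\log\log H},
\]
which gives (ii). The last assertion of the theorem follows from (i) and (ii), because $2+k^{-1}\log H\leq(\log H)^2$.
\end{proof}

\section{Proof of Theorem \ref{divisor}}
Call a finite nonempty set $T\subset\C^k$ \textit{admissible} if $x_1\cdots x_k=1$ for all $x\in T$ and any two distinct points of $T$ differ in every coordinate. Nonempty subsets of admissible sets are admissible.

\begin{proposition}\label{growth}
If $k\geq2$, $m\geq3$, and $T\subset\C^k$ is admissible, then
\[
|mT|\geq|T|^{10^{-7}k^{-7}\log\log m}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{divisor} from Proposition \ref{growth}]
We may assume that $|A|\geq2$ and that there is at least one solution. Identify each solution with the set $\{(1,x_1),\dots,(k,x_k)\}$, and let $p$ be the size of a largest sunflower among these sets. The number of solutions is at most $k!\,p^k$.

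Suppose that $p\geq2$. In each coordinate, the members of the sunflower are either all equal or pairwise distinct. Delete the coordinates of the first kind. At least two remain, because the product is fixed and nonzero. After rescaling one coordinate, we obtain an admissible set $T\subset\C^{k'}$ with $2\leq k'\leq k$, $|T|=p$, and $|mT|\leq|mA|^k$. Hence
\[
p\leq|mA|^{10^7k^8/\log\log m},
\]
and this also holds if $p=1$. Since $|mA|\geq m$, we have $k!\leq|mA|^{k^2/\log\log m}$, and the theorem follows.
\end{proof}

To prove Proposition \ref{growth}, we may assume that $T\subset K^k$ for a number field $K$. Indeed, consider the $\Q$-algebra generated by the coordinates of the points of $T$ and the inverses of the differences $x_i-y_i$, for distinct $x,y\in T$. Its quotient by a maximal ideal is a number field. The image of $T$ is admissible and has the same size, and its $m$-fold sumset is the image of $mT$.

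Throughout the rest of the section, $q$ is an integer and
\[
q\geq(10k)^8,\qquad\eta=\frac1{1000k^7}.
\]
In particular $q/\log q\geq10^6k^7$. We write $\|\theta\|$ for the distance from $\theta\in\R/\Z$ to $0$, and $\log^+u=\log\max\{1,u\}$.

\subsection*{A height adapted to $T$}
For each coordinate $i$ and place $v$, let $R_{i,v}$ be the least number such that $|x_i|_v\leq R_{i,v}$ for at least $|T|/k$ points $x\in T$. It equals $1$ for all but finitely many $v$. Fewer than $|T|/k$ points have $|x_i|_v<R_{i,v}$. So for each $v$, some point has $|x_i|_v\geq R_{i,v}$ for all $i$. The coordinates of that point have product $1$, and therefore
\[
g_v:=-\sum_i\log R_{i,v}\geq0.
\]
Put $g=\sum_v\mu_vg_v\geq0$. For $y\in K^k$, define
\[
h(y)=\sum_{i,v}\mu_v\log^+\frac{|y_i|_v}{R_{i,v}}.
\]
If all coordinates of $y$ are nonzero, the same sum with $\log$ in place of $\log^+$ equals $g$, by the product formula. For such $y$ it follows that
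\begin{equation}\label{twosided}
g\leq h(y)\quad\text{and}\quad\sum_{i,v}\mu_v\Bigl|\log\frac{|y_i|_v}{R_{i,v}}\Bigr|=2h(y)-g\leq2h(y).
\end{equation}
Let $\alpha=\alpha(T)$ be the least number such that $h(x)\leq\alpha$ for at least $(1-\frac1{2k})|T|$ points of $T$. Then $h(x)\geq\alpha$ for at least $|T|/(2k)$ points.

\begin{lemma}\label{small}
If $\alpha(T)\leq q^5$ and $m\geq e^{q^8}$, then $|mT|\geq(|T|/2)^q$.
\end{lemma}
\begin{proof}
Let $T_0=\{x\in T:h(x)\leq q^5\}$, so that $|T_0|\geq|T|/2$. Since $g\geq0$, we can fix $i$ with $\sum_v\mu_v\log R_{i,v}\leq0$. Every nonempty $E\subset T_0$ then satisfies
\begin{equation}\label{projective}
\sum_v\mu_v\log\max_{x\in E}|x_i|_v\leq\sum_{x\in E}h(x)\leq q^5|E|.
\end{equation}
Put $b=\lceil e^{3q^6}\rceil$. We claim that the sums $\sum_{a=0}^{q-1}b^ax^{(a)}$, with all $x^{(a)}\in T_0$, are distinct.

Suppose that two different tuples $(x^{(a)})$ and $(y^{(a)})$ have the same sum. Let $E$ be the set of their entries, and put $M_v=\max_{x\in E}|x_i|_v$ and $u_a=x_i^{(a)}-y_i^{(a)}$. By admissibility some $u_a$ is nonzero; let $u_j$ be the last such. At finite places $|u_j|_v\leq M_v$. At infinite places, the relation $u_j=-\sum_{a<j}b^{a-j}u_a$ gives $|u_j|_v\leq2M_v/(b-1)$. The product formula and \eqref{projective} then give $0\leq2q^6+\log(2/(b-1))$, which is false.

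The sums lie in $m_1T$, where $m_1=\sum_{a<q}b^a\leq e^{q^8}$. Since $|mT|$ is nondecreasing in $m$, the lemma follows.
\end{proof}

The next lemma shows that points of large height produce differences of large height.

\begin{lemma}\label{separation}
If $x^{(0)},\dots,x^{(k)}$ are distinct points of $T$, then
\[
h(x^{(0)})\leq2k+4k^3\max_{a<b}h(x^{(a)}-x^{(b)}).
\]
\end{lemma}
\begin{proof}
Put $D=\sum_{a<b}h(x^{(a)}-x^{(b)})$. Let $\delta_v=\log2$ at infinite places and $\delta_v=0$ at finite places, and set
\[
e_v=\delta_v+\max_{i,\ a<b}\Bigl|\log\frac{|x_i^{(a)}-x_i^{(b)}|_v}{R_{i,v}}\Bigr|.
\]
The differences have nonzero coordinates, so \eqref{twosided} gives $g\leq D$ and $\sum_v\mu_ve_v\leq1+2D$.

Fix $v$, and write $u_i^{(a)}=\log(|x_i^{(a)}|_v/R_{i,v})$. Then $\sum_iu_i^{(a)}=g_v$ for every $a$. The triangle inequality gives $\max\{u_i^{(a)},u_i^{(b)}\}\geq-e_v$ whenever $a\neq b$. So for each $i$, at most one index $a$ has $u_i^{(a)}<-e_v$. There are $k+1$ indices and only $k$ coordinates, so some $a$ has $u_i^{(a)}\geq-e_v$ for all $i$. For this $a$,
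\[
\sum_i\max\{u_i^{(a)},0\}\leq g_v+ke_v.
\]
The triangle inequality also gives $u_i^{(0)}\leq\max\{u_i^{(a)},0\}+e_v$. Hence $\sum_i\max\{u_i^{(0)},0\}\leq g_v+2ke_v$. Summing over $v$ with the weights $\mu_v$, we obtain $h(x^{(0)})\leq2k+(4k+1)D$. It remains to note that $(4k+1)\binom{k+1}2\leq4k^3$.
\end{proof}

\subsection*{A random character}
Let $\Gamma$ be the additive group generated by $T$. Call $\theta\in\R/\Z$ \textit{generic} if $\|j\theta\|\geq1/(10q)$ for all integers $1\leq j\leq q$.

\begin{lemma}\label{character}
Suppose that $|T|\geq e^q$ and $\alpha(T)>q^5$. Partition $T$ into at most $|T|^{1/2}$ parts. Let $X$ be uniform on $T$, and given $X$, let $X'$ be uniform on the part containing $X$. Then there is a homomorphism $\chi:\Gamma\to\R/\Z$ such that
\[
\P(\|\chi(X)\|\leq q^{-6})\geq\eta\quad\text{and}\quad\P(\chi(X-X')\text{ is generic})\geq\eta.
\]
\end{lemma}
\begin{proof}
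\textit{Step 1: differences of large height.} Put $N=(q^3)!$, so that $4q^6\leq N\leq e^{q^4}$. Let $\kappa_v=|N|_v$ at finite places and $\kappa_v=1/N$ at infinite places, and define
\[
\tilde h(y)=\sum_{i,v}\mu_v\log^+\frac{\kappa_v|y_i|_v}{R_{i,v}}.
\]
Since $\kappa_v\leq1$ and $\sum_v\mu_v\log\kappa_v=-2\log N$, we have $\tilde h(y)\geq h(y)-2kq^4$.

Choose a part with probability proportional to its size, and choose $X^{(0)},\dots,X^{(k)}$ independently and uniformly from it. Each pair has the law of $(X,X')$, and coincides with probability at most $|T|^{-1/2}$. So with probability at least $\frac1{2k}-k^2|T|^{-1/2}\geq\frac1{4k}$, the points are distinct and $h(X^{(0)})\geq\alpha$. In that event, Lemma \ref{separation} gives a pair with
\[
\tilde h(X^{(a)}-X^{(b)})\geq\frac{\alpha-2k}{4k^3}-2kq^4\geq\frac\alpha{8k^3}.
\]
There are at most $k^2$ pairs, so
\begin{equation}\label{manypairs}
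\P\Bigl(\tilde h(X-X')\geq\frac\alpha{8k^3}\Bigr)\geq\frac1{4k^3}.
\end{equation}

\textit{Step 2: a random box.} Let $\Sigma$ be the finite set consisting of the infinite places and the places at which some coordinate of a point of $T$ has absolute value different from $1$. Only places in $\Sigma$ contribute to $h$ and $\tilde h$ on $\Gamma$. For each $i$ and each $v\in\Sigma$, independently choose a radius $r_{i,v}$ such that $\log(r_{i,v}/R_{i,v})$ is exponentially distributed with rate $\mu_v/\alpha$. Thus
\[
\P(r_{i,v}\geq u)=\exp\Bigl(-\frac{\mu_v}\alpha\log^+\frac u{R_{i,v}}\Bigr).
\]
Say that $z\in T$ is \textit{inside} if $|z_i|_v\leq r_{i,v}$ for all $(i,v)$. Say that $y\in\Gamma$ is \textit{far} if $\kappa_v|y_i|_v>r_{i,v}$ for some $(i,v)$.

Fix $y\in\Gamma$ with $\tilde h(y)\geq\alpha/(8k^3)$. For $z\in T$, let $\tilde h_z(y)$ be the contribution to $\tilde h(y)$ of the pairs $(i,v)$ with $|z_i|_v\leq R_{i,v}$. The radii at these pairs do not affect whether $z$ is inside. By independence, and then by concavity of $1-e^{-u}$,
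\begin{align*}
\P(z\text{ inside},\ y\text{ far})&\geq e^{-h(z)/\alpha}\bigl(1-e^{-\tilde h_z(y)/\alpha}\bigr)\\
&\geq e^{-h(z)/\alpha}\,\frac{\tilde h_z(y)}{\tilde h(y)}\bigl(1-e^{-\tilde h(y)/\alpha}\bigr)
\geq e^{-h(z)/\alpha}\,\frac{\tilde h_z(y)}{\tilde h(y)}\cdot\frac1{16k^3}.
\end{align*}
For each $(i,v)$, a proportion at least $\frac1k-\frac1{2k}$ of the points $z\in T$ satisfy both $|z_i|_v\leq R_{i,v}$ and $h(z)\leq\alpha$. So the average over $z\in T$ of the last expression is at least $1/(32ek^4)$. Let $Z$ be uniform on $T$, with $Z$, the pair $(X,X')$, and the radii independent. By \eqref{manypairs},
\[
\P(Z\text{ inside},\ X-X'\text{ far})\geq\frac1{128ek^7}\geq\frac1{400k^7}.
\]

Put $S(z)=\sum_i\sum_{v\mid\infty}|z_i|_v/r_{i,v}$. The density of $\log r_{i,v}$ is at most $\mu_v/\alpha$, so for each $z\in T$,
\[
\E\Bigl[\mathbf 1_{|z_i|_v\leq r_{i,v}}\frac{|z_i|_v}{r_{i,v}}\Bigr]\leq\frac{\mu_v}\alpha\int_0^\infty e^{-s}\,ds=\frac{\mu_v}\alpha.
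\]
By Markov's inequality, $\P(z\text{ inside},\ S(z)>1)\leq k/\alpha$. Since $\alpha>q^5$, it follows that
\begin{equation}\label{goodbox}
\P(Z\text{ inside},\ S(Z)\leq1,\ X-X'\text{ far})\geq\frac1{500k^7}=2\eta.
\end{equation}

\textit{Step 3: the character.} Fix the radii. Let $\Gamma_0$ be the subgroup of those $y\in\Gamma$ with $|y_i|_v\leq r_{i,v}$ for all $i$ and all finite $v\in\Sigma$. The group $\Gamma/\Gamma_0$ is finitely generated and torsion, hence finite. Let $\chi_0:\Gamma/\Gamma_0\to\R/\Z$ be a uniformly random character. For each infinite place choose a corresponding embedding $\sigma_v:K\to\C$, and define
\[
\chi(y)=\chi_0(y)+\frac1{2q^6}\sum_i\sum_{v\mid\infty}\frac{\tau_{i,v}\operatorname{Re}\sigma_v(y_i)+\tau'_{i,v}\operatorname{Im}\sigma_v(y_i)}{r_{i,v}}\pmod1.
\]
Here the $\tau_{i,v}$ and $\tau'_{i,v}$ are uniform on $[0,1]$, and all the choices are independent. If $z$ is inside and $S(z)\leq1$, then $\|\chi(z)\|\leq q^{-6}$.

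Now let $y$ be far, and let $1\leq j\leq q$. We claim that $\|j\chi(y)\|<1/(10q)$ with probability at most $2/(5q)$.

Suppose first that $y$ is far at a finite place. Then $Ny\notin\Gamma_0$, so $y$ has order greater than $q^3$ in $\Gamma/\Gamma_0$. Thus $j\chi_0(y)$ is uniform on a subgroup of $\R/\Z$ of order greater than $q^2$, and the probability is at most $1/(5q)+q^{-2}$.

Suppose instead that $y$ is far at an infinite place. Then some $\tau_{i,v}$ or $\tau'_{i,v}$ appears in $j\chi(y)$ with a coefficient of absolute value at least $N/(4q^6)\geq1$. Thus $j\chi(y)$ has density at most $2$ on $\R/\Z$. The claim follows in both cases.

So $\chi(y)$ is generic with probability at least $3/5$ whenever $y$ is far. By \eqref{goodbox}, we can fix the radii and the character so that
\[
\P(\|\chi(Z)\|\leq q^{-6},\ \chi(X-X')\text{ is generic})\geq\eta.
\]
Since $Z$ has the law of $X$, this proves the lemma.
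\end{proof}

\subsection*{Growth of sumsets}
We now combine many such characters to gain a fixed power of $|T|$.

\begin{lemma}\label{step}
Suppose that $|T|\geq e^q$ and $\alpha(T)>q^5$. Then there is $T'\subset T$ with $|T'|\geq|T|^{1-1/(7\log q)}$ such that
\[
|(m'+q^3)T|\geq|T|^{\eta/80}|m'T'|\qquad\text{for all integers }0\leq m'\leq q^4.
\]
\end{lemma}
\begin{proof}
Put $t=\lfloor\log|T|/(10\log q)\rfloor$. Then $t\geq\log|T|/(20\log q)$ and $2^t\geq2/\eta$.

We choose $\chi_1,\dots,\chi_t$ successively. For $x\in T$, let $\xi_j(x)$ be a point of $q^{-5}\Z/\Z$ nearest to $\chi_j(x)$. Let $\mathcal P_j$ be the partition of $T$ by the values of $\xi_1,\dots,\xi_{j-1}$. It has at most $q^{5t}\leq|T|^{1/2}$ parts, and we take $\chi_j$ from Lemma \ref{character} applied to $\mathcal P_j$.

For $x\in T$, let $J(x)=\{j\leq t:\|\chi_j(x)\|\leq q^{-6}\}$. The average of $|J(x)|$ is at least $\eta t$, so $|J(x)|\geq\eta t/2$ for at least $\eta|T|/2$ points. Hence there is a set $J$ with $|J|\geq\eta t/2$ for which $T'=\{x\in T:J(x)=J\}$ satisfies
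\[
|T'|\geq\eta2^{-t-1}|T|\geq4^{-t}|T|\geq|T|^{1-1/(7\log q)}.
\]

Put $n=q^3$. Let $X_1,\dots,X_n$ be independent and uniform on $T$, and let $Y=X_1+\dots+X_n$. Divide $\R/\Z$ into $q$ equal half-open arcs, and let $U_j$ be the arc containing $\sum_a\xi_j(X_a)$. This sum is within $q^{-2}/2$ of $\chi_j(Y)$. Let $V_j$ be the list of the parts of $\mathcal P_j$ containing $X_1,\dots,X_n$. We claim that
\begin{equation}\label{gain}
\Ent(U_j\mid V_j)\geq\log(q/20).
\end{equation}

To see this, resample each $X_a$ independently within its part of $\mathcal P_j$, obtaining $X_a'$, $Y'$, and $U_j'$. The pairs $(X_a,X_a')$ are independent copies of the pair $(X,X')$ in Lemma \ref{character}. For $u\in\Z$, the quantity
\[
\varphi(u)=\E\,e^{2\pi iu\chi_j(X-X')}
\]
is an average of squared absolute values, so it lies in $[0,1]$. Since $1-\cos2\pi\theta\geq8\|\theta\|^2$, Lemma \ref{character} gives
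\[
\varphi(u)^n\leq\Bigl(1-\frac{8\eta}{100q^2}\Bigr)^{q^3}\leq\frac1q\qquad(1\leq|u|\leq q).
\]
Put $M=\lfloor q/4\rfloor$. If $U_j=U_j'$, then $\|\chi_j(Y-Y')\|\leq2/q\leq1/(2M)$. The Fej\'er kernel $\sum_{|u|<M}(1-|u|/M)e^{2\pi iu\theta}$ is nonnegative, and is at least $4M/\pi^2$ for $\|\theta\|\leq1/(2M)$. Hence
\[
\P(U_j=U_j')\leq\frac{\pi^2}{4M}\sum_{|u|<M}\varphi(u)^n\leq\frac{3\pi^2}{8M}\leq\frac{20}q,
\]
and \eqref{gain} follows from \eqref{collision}.

Write $U_J=(U_j)_{j\in J}$. Since $V_j$ determines $U_1,\dots,U_{j-1}$, the chain rule and \eqref{gain} give
\[
\Ent(U_J)\geq|J|\log(q/20).
\]
Let $W$ be uniform on $m'T'$ and independent of the $X_a$. For $j\in J$ we have $\|\chi_j(W)\|\leq m'q^{-6}\leq q^{-2}$, so $\sum_a\xi_j(X_a)$ is within $1/q$ of $\chi_j(Y+W)$. The value of $Y+W$ therefore leaves at most three possibilities for each $U_j$ with $j\in J$. As $Y+W\in(m'+n)T$, we obtain
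\begin{align*}
\log|(m'+n)T|+|J|\log3&\geq\Ent(Y+W,U_J)\\
&\geq\Ent(U_J)+\Ent(Y+W\mid X_1,\dots,X_n)\\
&\geq|J|\log(q/20)+\log|m'T'|.
\end{align*}
Finally, $|J|\log(q/60)\geq\frac14\eta t\log q\geq\frac\eta{80}\log|T|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $q=\lfloor(\log m)^{1/8}\rfloor$. If $q<(10k)^8$, then $\log\log m\leq64\log(10k)$. The required exponent is then less than $1$, and there is nothing to prove. So assume that $q\geq(10k)^8$, and put $L=\lfloor\log q\rfloor\geq\frac1{16}\log\log m$. It suffices to show that
\begin{equation}\label{goal}
|mT|\geq|T|^{\eta L/100}.
\end{equation}
This is trivial if $|T|=1$. If $2\leq|T|<e^{2q}$, it follows from $|mT|\geq m\geq e^{q^8}$. We therefore assume that $|T|\geq e^{2q}$.

Set $T_0=T$. As long as $s<L$ and $\alpha(T_s)>q^5$, let $T_{s+1}\subset T_s$ be the subset given by Lemma \ref{step}. The radii $R_{i,v}$ and the height $h$ are defined afresh for each $T_s$. The lemma remains applicable, because for $s\leq L$,
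\[
|T_s|\geq|T|^{1-s/(7\log q)}\geq|T|^{6/7}\geq e^q.
\]
If the process stops at some $s<L$, then Lemma \ref{small} gives
\[
|mT|\geq|mT_s|\geq(|T_s|/2)^q\geq|T|^{q/2},
\]
which is stronger than \eqref{goal}. Otherwise, apply the inequality of Lemma \ref{step} to $T_s$ with $m'=(L-s-1)q^3$, for each $0\leq s<L$. This gives
\[
|(Lq^3)T|\geq\prod_{s=0}^{L-1}|T_s|^{\eta/80}\geq|T|^{\eta L/100}.
\]
Since $Lq^3\leq q^4\leq m$, this proves \eqref{goal}.
\end{proof}

\begin{remark}
The optimal saving cannot be attained inside a fixed number field $K$ when $H$ is large in terms of $k$. For $|E|=2$, inequality \eqref{projective} bounds the Weil height of $x_i/y_i$ by $2q^5$. By Northcott's theorem, every admissible $T\subset K^k$ that is large in terms of $K$ and $q$ has $\alpha(T)>q^5$. Lemma \ref{small} is then not needed, and we may take $q=\lfloor m^{1/4}\rfloor$. The same deductions give
\[
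|f(A)|\gg_{K,f}|A|^{k-O_k(1/\log H)}\qquad\text{for finite }A\subset K.
\]
\end{remark}

\end{document}
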